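\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Cayley graphs, markers and Rokhlin towers]{A Borsuk--Ulam theorem on Cayley graphs, markers and Rokhlin towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that markers do not suffice for the topological Rokhlin lemma for a freely acting element of an amenable group.
For each $\varepsilon>0$ we construct a minimal action of a locally finite group which has the marker property and in which an involution $e$ has no fixed point, such that every open set $U$ disjoint from $eU$ satisfies $\mu(U\cup eU)\leq\varepsilon$ for some invariant probability measure $\mu$.
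The obstruction is a Borsuk--Ulam type theorem for edge labelings of Cayley graphs of finite $2$-groups, with spheres whose dimension does not depend on the degree of the graph.
The action of the whole group is not free, and Naryshkin's problem for free actions remains open.
\end{abstract}

\maketitle

\section{Introduction} \label{section: introduction}

\subsection{Background on markers} \label{subsection: background}

Let a countable amenable group $G$ act by homeomorphisms on a compact metrizable space $X$.
We write $M_G(X)$ for the set of invariant Borel probability measures.
The action has the \textbf{marker property} if for every finite $F\subset G$ there is an open set $U$ such that $GU=X$ and the sets $gU$ $(g\in F)$ are pairwise disjoint.
Every free minimal action has this property.

On infinite dimensional spaces, markers are the standard starting point for building Rokhlin towers.
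We prove that for general amenable groups they do not produce even the simplest tower, the one of height two attached to an involution.

\begin{theorem} \label{theorem: main}
For every $\varepsilon>0$ there are a countable locally finite group $G$, an element $e\in G$ of order two, and a minimal action of $G$ on a compact metrizable space $X$ with the following properties.
\begin{enumerate}
\item The action has the marker property.
\item $e$ has no fixed point in $X$.
\item For every open set $U\subset X$ with $U\cap eU=\emptyset$ there is $\mu\in M_G(X)$ with $\mu(U\cup eU)\leq \varepsilon$.
\end{enumerate}
\end{theorem}

In \S\ref{subsection: URP} we explain which question this answers and which it leaves open.

\subsection{The uniform Rokhlin property} \label{subsection: URP}

The action has the \textbf{uniform Rokhlin property} (URP) of Niu \cite{Niu} if for every finite $F\subset G$ and $\varepsilon>0$ there are finitely many open sets $U_i$ and $(F,\varepsilon)$-invariant finite sets $S_i\subset G$ such that the sets $gU_i$ $(g\in S_i)$ are pairwise disjoint and their union has measure greater than $1-\varepsilon$ for all $\mu\in M_G(X)$.
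A free action has the small boundary property exactly when it has the URP and mean dimension zero \cite{Lindenstrauss--Weiss, Kerr--Szabo, Niu}.

For free actions, the marker property implies the URP when $G=\mathbb{Z}$ (Lindenstrauss \cite{Lindenstrauss}), when $G=\mathbb{Z}^d$ (Gutman--Lindenstrauss--Tsukamoto \cite{GLT}), and when all conjugacy classes of $G$ are finite (Naryshkin \cite{Naryshkin}).
Naryshkin asked the following question, in an equivalent form, and expected a negative answer.

\begin{problem}[{\cite[\S 1]{Naryshkin}}] \label{problem: URP}
Does every free action of an amenable group with the marker property have the URP? What if the action is minimal?
\end{problem}

Let $e\in G$ have order two.
Given towers as above, choose one element from each pair $\{g,eg\}\subset S_i$ and take the union of the corresponding levels.
This shows that under the URP the element $e$ has \textbf{almost fundamental domains}: for every $\varepsilon>0$ there is an open set $U$ with
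\[ U\cap eU=\emptyset, \qquad \mu(U\cup eU)>1-\varepsilon \quad \text{for all } \mu\in M_G(X). \]
This conclusion concerns a single element, so it is natural to assume freeness for that element only.
We obtain a one-element version of Problem \ref{problem: URP}. (The formulation is ours.)

\begin{problem} \label{problem: local}
Suppose that a minimal action of an amenable group has the marker property and that an involution $e$ has no fixed point. Does $e$ have almost fundamental domains?
\end{problem}

The answer is positive if all conjugacy classes are finite, because then markers force freeness and \cite{Naryshkin} applies.
It is also positive under the small boundary property: cover $X$ by finitely many open sets $U_i$ with $U_i\cap eU_i=\emptyset$ whose boundaries are null for all invariant measures, and take the union of the sets $U_i\setminus\bigcup_{j<i}(\overline{U_j}\cup e\overline{U_j})$.

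The closest negative result we know is due to Joseph \cite{Joseph}, who constructed minimal, topologically free, profinite actions of amenable groups which are not essentially free.
These have the marker property and fail the URP, because some elements have fixed sets of positive measure.
In his examples, however, an involution without fixed points always has a clopen fundamental domain.

Theorem \ref{theorem: main} answers Problem \ref{problem: local} in the negative.
\textit{It does not settle Problem \ref{problem: URP}}, since some elements of $G$ other than $e$ have fixed points (Remark \ref{remark: not free}).
What it shows about that problem is that a positive solution cannot build the tower for $e$ from markers and the freeness of $e$ alone.

\subsection{A Borsuk--Ulam theorem on Cayley graphs} \label{subsection: BU}

Let $J$ be a finite set, whose elements we call \textbf{colors}, and set
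\[ \Gamma=\langle e_j\ (j\in J)\mid e_j^2=1\rangle,\qquad \Gamma_B=\langle e_j\mid j\in B\rangle\quad (B\subset J). \]
For a group $H$, let $\Phi(H)$ be the subgroup generated by all squares, and let $\Phi^c$ be the $c$-th iterate of $\Phi$.
Thus $\Phi(\Gamma_B)$ consists of the words in which every $e_j$ occurs an even number of times.

Let $A=\Gamma/\Delta$ be a finite quotient with $\Delta\subset\Phi(\Gamma)$.
Its Cayley graph has the edges $\{a,ae_j\}$, and we denote the set of edges by $E$.
For $Y=-Y\subset\R^d$ we set
\[ \Odd(A,Y)=\{x:A\times J\to Y\mid x(ae_j,j)=-x(a,j)\}, \]
with the action $(hx)(a,j)=x(h^{-1}a,j)$.
All norms in this paper are maximum norms.
The number $\|x(b)\|$ is well defined for an edge $b$.
Let $\Sigma_N$ be the boundary of the cube $[-1,1]^{2N}$.

A \textbf{block system} of depth $n$ on $J$ consists of partitions of $J$ into \textbf{$i$-blocks} of a common size $k_i$ $(0\leq i\leq n)$, such that $1=k_0<k_1<\dots<k_n=|J|$ and every $(i+1)$-block is a union of $i$-blocks.
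We set $c_i=k_1+\dots+k_i+3$.

\begin{theorem} \label{theorem: BU}
For every $\varepsilon>0$ there is a natural number $N$ with the following property.
For every block system of depth $n\geq 1$ on a finite set $J$ there is a finite $2$-group $A=\Gamma/\Delta$, with $\Delta\subset\Phi(\Gamma)$, such that:
\begin{enumerate}
\item $\Phi^{c_i}(\Gamma_B)\subset\Delta$ for every $i$-block $B$.
\item For every equivariant continuous map $\varphi:\Odd(A,\Sigma_N)\to\Odd(A,\R)$ there is $x$ such that $\varphi(x)$ vanishes on at least $(1-\varepsilon)|E|$ edges.
\end{enumerate}
\end{theorem}

The point of (2) is that $N$ does not depend on $|J|$.
For comparison, on the graph with two vertices and $|J|$ parallel edges, one can apply $|J|$ generic linear functionals to the label of the first edge, and fewer than $2N$ of them will vanish.
Statement (1) bounds the subgroup generated by an $i$-block independently of the higher blocks.
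It is what allows the group in Theorem \ref{theorem: main} to be amenable.

Borsuk--Ulam obstructions on spaces of periodic points were used by Tsukamoto--Tsutaya--Yoshinaga \cite{TTY} to rule out markers, and Dranishnikov--Levin \cite{Dranishnikov--Levin} used a Borsuk--Ulam theorem to rule out shift embeddings.
We use the technique of testing a subshift on periodic points in \S\ref{section: dynamics}.
In our situation markers are present, and the independence of $N$ from $|J|$ is needed to overcome them.

Here is the idea of the proof of Theorem \ref{theorem: BU}.
We solve $y=\varphi(x)$, where $x$ is built from $y$.
If the reflection in an edge $b$ moves $y$, then $x(b)$ can be taken to be a generic equivariant function of $y$, which vanishes on only about $|E|/N$ such edges.
If the reflection fixes $y$, then we must choose a sign for $x(b)$, and we do so using a base vertex.
The edges on which $x$ vanishes are passed to a further stage of the same kind with fewer parameters, and so on until no edge is left.
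A parity count gives a solution whose only asymmetries come from the chosen signs.
This $y$ is then fixed by most reflections, so it vanishes on most edges.

\section{Reflections and sign functions} \label{section: signs}

This section contains the combinatorial part of the parity count.

\subsection{Notation}
The Cayley graph of $\Gamma$ is a tree, on which $\Gamma$ acts from the left.
The edge $b=\{v,ve_j\}$ has color $j$, and it is reversed by the \textbf{reflection} $r_b=ve_jv^{-1}$.
For a subgroup $K$ we call $b$ a \textbf{$K$-loop} if $r_b\in K$.
For $B\subset J$, a \textbf{$B$-piece} is the subtree spanned by a coset $v\Gamma_B$.
The reflections in its edges generate $v\Gamma_Bv^{-1}$, which is transitive on its edges of each color.

For a set $S$ of edges, let $\chi_S:\Gamma\to\{\pm1\}$ be the function with $\chi_S(1)=1$ which changes sign exactly across the edges of $S$.
If $S$ is invariant under a subgroup $H$, then $\chi_S(hv)=\chi_S(h)\chi_S(v)$ for $h\in H$.
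So $\chi_S$ restricts to a character of $H$, and for an $H$-loop $b$ we have
\begin{equation} \label{eq: character}
\chi_S(r_b)=-1\iff b\in S.
\end{equation}

\subsection{The pairing lemma}
Let $H_0\subset\Gamma$ have finite index and let $\mathcal W$ be a family of sets of edges.
We call $(H_0,\mathcal W)$ \textbf{paired} if $H_0\backslash\Gamma$ can be partitioned into sets of even cardinality, in such a way that any two cosets in the same set have representatives $v,v'$ with $\chi_W(v)=\chi_W(v')$ for all $W\in\mathcal W$.

\begin{lemma} \label{lemma: pairing}
Let $H_0\subset M\subset H\subset\Gamma$, where $M$ is the kernel of a nontrivial character $\psi:H\to\{\pm1\}$.
Let $\mathcal S$ be a finite family of $H$-invariant sets of edges, and let $O$ be the set of $M$-loops lying in no member of $\mathcal S$.
Suppose that every $W\in\mathcal W$ agrees outside $O$ with a member of $\mathcal S\cup\{\emptyset\}$.
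If $(H_0,\mathcal W)$ is not paired, then $\psi=\chi_S|_H$ for a symmetric difference $S$ of members of $\mathcal S$.
\end{lemma}

\begin{proof}
Suppose that $\psi$ is not of this form.
By linear algebra over $\mathbb F_2$ there is $h\in H$ with
\begin{equation} \label{eq: h}
\psi(h)=-1,\qquad \chi_S(h)=1\quad(S\in\mathcal S).
\end{equation}
Write $v\sim v'$ if $v'\in Hv$ and the geodesic from $v$ to $v'$ avoids $O$ and crosses each $S\in\mathcal S$ an even number of times.
Since $M$ is normal in $H$, the set $O$ is $H$-invariant.
So $\sim$ is an $H$-invariant equivalence relation, and the class of $v$ is $H_vv$ for a subgroup $H_v\subset H$.
Each $\chi_W$ $(W\in\mathcal W)$ is constant on this class.

Given $v$, choose $h$ satisfying \eqref{eq: h} with $hv$ as close to $v$ as possible.
If the geodesic from $v$ to $hv$ contained $b\in O$, then $r_bh$ would satisfy \eqref{eq: h} by \eqref{eq: character}, and $r_bhv$ would be closer to $v$.
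Hence $h\in H_v$, and $H_v\cap M$ has index two in $H_v$.

The images of the equivalence classes form a partition of $H_0\backslash\Gamma$.
Their cardinalities $[H_v:H_v\cap H_0]$ are even because $H_0\subset M$.
So $(H_0,\mathcal W)$ is paired.
\end{proof}

\section{Classes of edges and the group $A$} \label{section: classes}

From here to the end of \S\ref{section: proof of BU} we fix a block system of depth $n\geq1$ on $J$, and an ordering of each block.
Set $L=k_1+\dots+k_n$.

We define blocks $B_s(j)\ni j$ for $s\geq0$.
For $s\geq L$ set $B_s(j)=\{j\}$.
Let the numbers $s=L-1,L-2,\dots,0$ correspond to the pairs $(i,r)$ with $1\leq i\leq n$ and $1\leq r\leq k_i$, taken in lexicographic order.
If $s$ corresponds to $(i,r)$, then the $r$-th element of each $i$-block is called \textbf{special at $s$}.
For such $j$ let $B_s(j)$ be the $i$-block containing $j$, and for the other colors set $B_s(j)=B_{s+1}(j)$.
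No color is special at $s\geq L$.
The following facts are immediate.
\begin{itemize}
\item[(B1)] The blocks $B_s(j)$, for $j$ special at $s$, are pairwise disjoint.
\item[(B2)] If $j$ is special at $s$, $j'$ is special at $s'$, and $B_{s'}(j')\supsetneq B_s(j)$, then $s'<s$.
\end{itemize}
We write $b\approx_sb'$ if the edges $b,b'$ have the same color $j$ and lie in the same $B_s(j)$-piece.
This relation gets finer as $s$ increases, and $\approx_L$ is equality.

Next we define normal subgroups $\Gamma=\Delta_0\supset\Delta_1\supset\cdots$ of $2$-power index.
Given $\Delta_s$, there are only finitely many sets $S$ of edges which are $\Delta_s$-invariant and saturated for $\approx_s$, and $\Gamma$ permutes them.
Let $\Delta_{s+1}$ be the intersection of the kernels of the corresponding characters $\chi_S|_{\Delta_s}$.
It is normal in $\Gamma$ and contains $\Phi(\Delta_s)$, and $\Delta_1=\Phi(\Gamma)$.
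We set
\[ \Delta=\Delta_{L+3},\qquad A=\Gamma/\Delta. \]
We identify $\Delta$-invariant sets and functions on the tree with sets and functions on the Cayley graph of $A$.
\textit{Cardinalities of sets of edges are always taken in the Cayley graph of $A$.}

\begin{lemma} \label{lemma: blocks}
$\Phi^{c_i}(\Gamma_B)\subset\Delta$ for every $i$-block $B$.
\end{lemma}

\begin{proof}
Set $s_i=L-(k_1+\dots+k_i)$.
For $s\leq s_i$ and $j\in B$ we have $B_s(j)\supset B$, so the edges of color $j$ in the piece $\Gamma_B$ are all $\approx_s$-equivalent.
Hence $\chi_S=1$ on $\Phi(\Gamma_B)$ for every $\approx_s$-saturated set $S$.
By induction $\Phi(\Gamma_B)\subset\Delta_{s_i+1}$, and $\Delta\supset\Phi^{L+2-s_i}(\Delta_{s_i+1})\supset\Phi^{c_i}(\Gamma_B)$.
\end{proof}

In a finite $2$-group, two nested subgroups can be joined by a chain with steps of index two.
So we can choose integers $0=t_0<t_1<\cdots$ with $t_{s+1}\geq t_s+10$, and for each $j$ subgroups $P_j(0)\supset P_j(1)\supset\cdots$, such that
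\[ [P_j(p):P_j(p+1)]\leq2,\qquad P_j(p)=\Delta_s\Gamma_{B_s(j)}\quad (t_s\leq p\leq t_s+10). \]
A \textbf{$p$-class} is the set of edges of some color $j$ contained in one coset $vP_j(p)$.
A \textbf{$p$-set} is a union of $p$-classes.
The group $\Gamma$ permutes the $p$-classes, and each $p$-class is a union of at most two $(p+1)$-classes.
We set
\[ T=t_{L+2},\qquad Z=t_{L+1}+3. \]
If $S$ is a $p$-set with $p\leq T$, then $\chi_S$ is $\Delta$-invariant.

\section{Heights and walls} \label{section: walls}

Our unknown will be a point $\xi=(y,\ell)$ of the vector space
\[ V=\Odd(A,\R)\times\R^E, \]
on which $\Gamma$ acts by signed permutations of the coordinates.
The \textbf{height} $\ell(b)$ records how far the edge $b$ has been passed down through the stages.
In this section we attach several objects to $\xi$, all of them equivariantly.

\subsection{Definitions} \label{subsection: definitions}
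Set $\theta_s(u)=u+T\max(0,u-t_{s+1})$ for $s<L$, and $\theta_L(u)=u$.
The \textbf{effective height} of $b$ is
\begin{equation} \label{eq: effective height}
\ell^*(b)=\min\{\theta_s(\ell(b'))\mid 0\leq s\leq L,\ b'\approx_sb\}.
\end{equation}
We have $\ell^*\leq\ell$.
For every $t$, the function $\min(\ell^*,t)$ depends only on $\min(\ell,t)$, with Lipschitz constant $T+1$.
Moreover
\begin{equation} \label{eq: tie}
b\approx_sb',\quad \ell^*(b)\leq t_{s+1}\quad\Longrightarrow\quad \ell^*(b')=\ell^*(b)\qquad(s\leq L).
\end{equation}
To see this, let $\ell^*(b)=\theta_i(\ell(b''))$ with $b''\approx_ib$.
If $i\leq s$ then $b''\approx_ib'$.
If $i>s$ then $b''\approx_sb'$ and $\theta_s(\ell(b''))=\ell(b'')\leq\ell^*(b)$.
In both cases $\ell^*(b')\leq\ell^*(b)$, and equality follows by symmetry.

Set
\[ z_s=\min(\ell,t_{s+3})\quad(s<L),\qquad z_s=\bigl(y,\min(\ell,t_{s+3})\bigr)\quad(s\geq L), \]
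and $\kappa=1/(10T(T+1)|A|)$.
For a real number $\tau\in[0,T)$ with $t_s\leq\tau<t_{s+1}$, we define the \textbf{approximate stabilizer}
\[ K(\tau)=\bigl\langle h\in\Gamma \bigm| \|hz_s-z_s\|\leq\kappa(T-\tau)\bigr\rangle. \]
These groups decrease with $\tau$, and they contain the stabilizer $\Gamma_\xi\supset\Delta$.
Each $h\in K(\tau)$ is a product of at most $|A|$ generators, so $\|hz_s-z_s\|\leq 1/(10(T+1))$.
Hence, for $u=\ell$ and for $u=\ell^*$,
\begin{equation} \label{eq: almost invariance}
h\in K(\tau),\quad \tau\geq t_s,\quad u(b)\leq t_{s+3}-1\quad\Longrightarrow\quad |u(hb)-u(b)|\leq\tfrac1{10}.
\end{equation}

The \textbf{wall} $W(\tau)$ is the union of those $\lfloor\tau\rfloor$-classes $C$ for which every edge $b$ of $K(\tau)C$ is a $K(\tau)$-loop and satisfies $|\ell^*(b)-\tau|\leq2$.
It is $K(\tau)$-invariant, and for $\tau<t_{s+1}$ it depends only on $z_s$.

Set $\gamma=2^{-|E|-1}$.
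For an integer $0\leq p<T$, a $p$-set $S$ and an edge $b$, define
\begin{gather*}
\lambda_{p,S}=\Leb\{\tau\in[p,p+1)\mid W(\tau)=S\},\qquad w_{p,S}=\max(0,\lambda_{p,S}-\gamma),\\
\rho(b)=\Leb\{\tau\in[0,T)\mid \tau\leq\ell^*(b)+3,\ r_b\notin K(\tau)\}+\sum_{p}\sum_{S\ni b}w_{p,S}.
\end{gather*}
On $[p,p+1)$, the conditions in these formulas are decided by comparing $\tau$ with finitely many continuous piecewise linear functions of $\xi$.
So $\lambda_{p,S}$, $w_{p,S}$ and $\rho(b)$ are continuous and piecewise linear in $\xi$.
Since there are at most $2^{|E|}$ sets $S$,
\begin{equation} \label{eq: heavy wall}
\text{for each $p$ there is $\tau_p\in[p,p+1)$ with $w_{p,W(\tau_p)}\geq\gamma$.}
\end{equation}

\subsection{Unpaired points}
We call $\xi$ \textbf{paired} if $(\Gamma_\xi,\{W(\tau)\}_{0\leq\tau<T})$ is paired, and \textbf{unpaired} otherwise.
At an unpaired point, the walls account for all loss of symmetry.

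\begin{proposition} \label{prop: unpaired}
Let $\xi$ be unpaired and $0\leq \tau<T$.
\begin{enumerate}
\item $K(0)=\Gamma$.
\item The $K(\tau)$-loops form a $(\lfloor\tau\rfloor+4)$-set.
\item An edge which is not a $K(\tau)$-loop lies in a wall $W(\tau')$ with $K(\tau')\supsetneq K(\tau)$.
\item $\Delta_{s+1}\subset K(t_s)$ for $s\leq L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $q=\lfloor\tau\rfloor+4$.
Choose a chain of subgroups from $\Gamma$ down to $K(\tau)$, with steps of index two, which passes through all $K(\tau')$ with $\tau'\leq\tau$.
Consider one step $H\supset M=\ker\psi$.
Call $\tau'\in[0,T)$ \textit{early} if $K(\tau')\supset H$, in which case $\tau'<\tau$.
Otherwise $K(\tau')\subset M$, and we call $\tau'$ \textit{late}.

Let $O_0$ be the union of the $q$-classes consisting of $M$-loops, and set
\[ \mathcal S=\{W(\tau')\setminus O_0\mid \tau'\text{ is early}\}. \]
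The members of $\mathcal S$ are $H$-invariant $q$-sets.
Let $O\supset O_0$ be as in Lemma \ref{lemma: pairing}.
An early wall agrees with a member of $\mathcal S$ outside $O$.
A late wall $W(\tau')$ consists of $M$-loops.
If it meets an early wall, then $\tau'\leq\tau+4$, so it is a $q$-set and lies in $O_0$.
Thus every late wall lies in $O$.

Lemma \ref{lemma: pairing} now gives $\psi=\chi_S|_H$, where $S$ is a nonempty $H$-invariant $q$-set contained in the union of the early walls.
By \eqref{eq: character}, the $M$-loops are exactly the $H$-loops outside $S$.
Induction along the chain proves (2) and (3).
For $\tau=0$ there is no early wall, so the chain has no step, and (1) follows.
For $\tau=t_s$ the set $S$ is a $t_s$-set, so $\chi_S=1$ on $\Delta_{s+1}$.
Then $\Delta_{s+1}\subset H$ implies $\Delta_{s+1}\subset M$, which proves (4).
\end{proof}

\section{A fixed point problem} \label{section: fixed point}

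In this section we fix a natural number $N$ and an equivariant \textit{polynomial} map $\varphi:\Odd(A,\R^{2N})\to\Odd(A,\R)$.
Let $Q\subset V$ be the compact set defined by
\[ \|y\|\leq1+\max_{\|x\|\leq1}\|\varphi(x)\|,\qquad -1\leq\ell\leq Z+1. \]
For $s\geq1$ let $m_s=m_s(\xi)$ be the number of edges with $\ell(b)<t_s$.
On $Q$ we have $m_s=|E|$ for $s\geq L+2$.

\subsection{Generic labelings}
For $0\leq s\leq L$ set
\[ \pi_s(\xi)=\bigl(z_{s+1},\,(w_{p,S}\,\chi_S)_{p<t_{s+2},\,S}\bigr). \]
This is a piecewise linear function of $z_{s+1}$.
It takes values in a finite dimensional representation $V_s$ of $A$, where $h$ acts on a family $(f_{p,S})$ of functions on $A$ by $(hf)_{p,S}=f_{p,h^{-1}S}\circ h^{-1}$.
The map $\pi_s$ fails to be equivariant only through the normalization $\chi_S(1)=1$:
\begin{equation} \label{eq: twist}
v\,\pi_s(v^{-1}\xi)=\bigl(z_{s+1},\,(\chi_S(v)\,w_{p,S}\,\chi_S)_{p,S}\bigr)\qquad(v\in\Gamma).
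\end{equation}
We also have
\begin{equation} \label{eq: moved}
\rho(b)>0,\quad\ell^*(b)\leq t_{s+1}+1\quad\Longrightarrow\quad r_b\,\pi_s(\xi)\neq\pi_s(\xi).
\end{equation}
Indeed, either $r_b\notin K(\tau)$ for some $\tau<t_{s+2}$, and then $r_b$ moves $z_{s+1}$, or $b$ lies in a wall $S$ with $w_{p,S}>0$ and $p<t_{s+2}$.
In the second case $r_bS=S$, and $r_b$ changes the sign of the $(p,S)$-component.

\begin{lemma} \label{lemma: generic}
There are equivariant polynomial maps $F_s:V_s\to\Odd(A,\R^N)$ $(0\leq s\leq L)$ and a number $0<\delta\leq\gamma/4$ such that, for every $\xi\in Q$, the set
\[ \mathcal F_s=\bigl\{b\bigm|\ell^*(b)\leq t_{s+1}+1,\ \rho(b)\geq\gamma/4,\ \|F_s(\pi_s(\xi))(b)\|\leq3\delta\bigr\} \]
has at most $3m_{s+4}/N$ elements.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of families $(f_j)_{j\in J}$ of polynomial maps $V_s\to\R^N$ of degree at most $|A|$.
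Such a family defines an equivariant map
\[ F_s(\pi)(a,j)=f_j(a^{-1}\pi)-f_j(e_ja^{-1}\pi). \]

Fix a subgroup $K\subset A$ and a number $m$.
Let $Y$ be the semialgebraic set of points $\pi_s(\xi)$ with stabilizer exactly $K$, where $\xi\in Q$ and $m_{s+4}(\xi)=m$.
For these $\xi$ the vector $z_{s+1}$ is $K$-invariant.
Since $K$ acts freely on $A\times J$, an invariant set of $m$ edges has at most $2m/|K|$ orbits, and $\dim\Odd(A,\R)^K\leq|E|/|K|$.
The component $y$ occurs in $z_{s+1}$ only when $m=|E|$.
Therefore $\dim Y\leq3m/|K|$.

Let $\pi\in Y$.
An edge which is not a $K$-loop has a $K$-orbit of size $|K|$.
Take edges $\{a,ae_j\}$ representing $r$ different orbits of this kind.
For each color $j$, the corresponding points $a^{-1}\pi$ and $e_ja^{-1}\pi$ are all distinct.
By interpolation, the vanishing of $F_s(\pi)$ on these edges imposes $Nr$ independent linear conditions on $\mathcal P$.
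If $Nr>\dim Y$, then the families which satisfy these conditions for some $\pi\in Y$ form a semialgebraic set of dimension smaller than $\dim\mathcal P$.
(For semialgebraic dimension see \cite{BCR}.)

Choose $(f_j)$ outside these finitely many sets.
By \eqref{eq: moved}, the required bound then holds with $0$ in place of $\delta$.
Suppose that it fails at points $\xi_\nu\in Q$ for numbers $\delta_\nu\to0$.
We may assume that $\xi_\nu\to\xi$ and that $s$ and $\mathcal F_s$ do not depend on $\nu$.
The conditions defining $\mathcal F_s$ are closed, and $m_{s+4}(\xi)\leq m_{s+4}(\xi_\nu)$ for large $\nu$.
So the bound fails at $\xi$ with $\delta=0$, a contradiction.
\end{proof}

\subsection{An unpaired approximate fixed point}
For $0\leq s\leq L$ take a continuous piecewise linear function $\beta_s:\R\to[0,1]$ which equals $1$ on $[t_s-1,t_{s+1}+1]$ and vanishes outside $[t_s-2,t_{s+1}+2]$.
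Define $x=x(\xi)\in\Odd(A,\R^N\times\R^N)$ by
\[ x=\Bigl(\sum_{s\text{ even}}(\beta_s\circ\ell^*)\,F_s(\pi_s(\xi)),\ \sum_{s\text{ odd}}(\beta_s\circ\ell^*)\,F_s(\pi_s(\xi))\Bigr). \]
On a given edge each sum has at most one nonzero term. Hence
\begin{equation} \label{eq: x dominates}
t_s-1\leq\ell^*(b)\leq t_{s+1}+1\quad\Longrightarrow\quad\|F_s(\pi_s(\xi))(b)\|\leq\|x(b)\|.
\end{equation}
Let $\bar x$ be obtained from $x/\delta$ by truncating each real coordinate to $[-1,1]$. Set
\[ f(b)=\min\bigl(\|x(b)\|-2\delta,\ \rho(b)+\ell(b)-\ell^*(b)-\gamma/2\bigr), \]
and define $\Psi:V\to V$ by
\[ \Psi(\xi)=\bigl(\varphi(\bar x),\ \max(0,\min(Z,\ell+f))\bigr). \]
Roughly speaking, $\Psi$ lowers the edges whose label is too small and raises the others.

\begin{proposition} \label{prop: fixed point}
There is an unpaired point $\xi\in Q$ with $\|\Psi(\xi)-\xi\|\leq\delta$.
\end{proposition}

\begin{proof}
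We count zeros modulo two, as in the usual proof that odd maps have odd degree.
The map $\Psi$ is continuous and bounded, and at each point it agrees with one of finitely many polynomial maps.
Let $d\geq3$ be an odd number larger than their degrees.
For $\eta>0$ set
\[ g(\xi)=\xi+\eta\,\xi^d-\Psi(\xi), \]
where the power is taken coordinatewise, so that $\xi\mapsto\xi^d$ is equivariant.
Every zero of $g$ satisfies $\|\xi\|\leq\sup\|\Psi\|$.
So for small $\eta$ every zero satisfies $\|\Psi(\xi)-\xi\|\leq\delta$, and hence lies in $Q$.

A system of equations $\xi_i^d=(\text{polynomial of degree}<d)$, one for each coordinate, has finitely many solutions, since its coordinate ring is spanned by the monomials with all exponents less than $d$.
So $g$ has finitely many zeros.
Their local Brouwer degrees add up to one, because $\langle g(\xi),\xi\rangle>0$ for large $\xi$.

Let $\xi$ be paired.
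The local degree of $g$ at $v^{-1}\xi$ (zero if this point is not a zero of $g$) equals that of $g^v=v\circ g\circ v^{-1}$ at $\xi$.
By \eqref{eq: twist}, $g^v$ is given by the same formulas as $g$, with each $w_{p,S}\chi_S$ multiplied by $\chi_S(v)$.
If $S$ is not a wall of $\xi$, then $\lambda_{p,S}(\xi)=0$, so $w_{p,S}$ vanishes in a neighborhood of $\xi$.
Therefore $g^v=g^{v'}$ near $\xi$ whenever $\chi_W(v)=\chi_W(v')$ for all walls $W$ of $\xi$.
The points $v^{-1}\xi$ correspond to the cosets $\Gamma_\xi v$.
So the local degrees over the orbit of $\xi$ have an even sum.
As the total is odd, some zero of $g$ is unpaired.
\end{proof}

\section{Proof of Theorem \ref{theorem: BU}} \label{section: proof of BU}

We keep the notation of \S\ref{section: fixed point} and fix a point $\xi$ given by Proposition \ref{prop: fixed point}.
We are going to show that few edges have small height.

If $\ell(b)\geq1$ then $f(b)\geq-\delta$, and if $\ell(b)\leq Z-1$ then $f(b)\leq\delta$.
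Since $\delta\leq\gamma/4$, we get
\begin{align}
\ell(b)\geq1&\ \Longrightarrow\ \|x(b)\|\geq\delta\ \text{ and }\ \rho(b)+\ell(b)-\ell^*(b)\geq\gamma/4, \label{eq: lower}\\
\ell(b)\leq Z-1&\ \Longrightarrow\ \|x(b)\|\leq3\delta\ \text{ or }\ \rho(b)+\ell(b)-\ell^*(b)\leq3\gamma/4. \label{eq: upper}
\end{align}
Also $\ell\geq\ell^*\geq-\delta$.
Set $K_0=K(0)=\Gamma$ and $K_s=K(t_{s-1})$ for $1\leq s\leq L$.
By Proposition \ref{prop: unpaired} we have $\Delta_s\subset K_s$.
By \eqref{eq: almost invariance}, for $u=\ell$ and $u=\ell^*$,
\begin{equation} \label{eq: K_s}
h\in K_s,\quad u(b)\leq t_{s+1}+9\quad\Longrightarrow\quad|u(hb)-u(b)|\leq\tfrac1{10}.
\end{equation}

\subsection{Exceptional edges}
For $0\leq s\leq L$, let $D_s$ be the set of edges $b$ such that the color $j$ of $b$ is special at $s$ and the $B_s(j)$-piece containing $b$ has an edge which is not a $K_s$-loop.
We have $D_0=D_L=\emptyset$.

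We call an edge $b$ \textbf{dragged} if $\ell(b)>\ell^*(b)+1/2$.
A \textbf{leader} of $b$ is a pair $(i,b')$ with $b'\approx_ib$ and $\theta_i(\ell(b'))=\ell^*(b)$, where $i$ is as large as possible.
It satisfies $\ell(b')\leq\ell^*(b)$.

\begin{lemma} \label{lemma: dragged}
If $b$ is dragged and $(i,b')$ is a leader of $b$, then $b\in D_i$.
\end{lemma}

\begin{proof}
We have $i<L$, since $\ell^*(b)\neq\ell(b)$.
The color of $b$ is special at $i$.
Otherwise $b'\approx_{i+1}b$, and $\theta_{i+1}\leq\theta_i$ would contradict the maximality of $i$.
From $\theta_i(\ell(b'))<T$ we get $\ell(b')\leq t_{i+1}+1$.
If $b\notin D_i$, then some element of $K_i$ maps $b'$ to $b$.
Then \eqref{eq: K_s} gives $\ell(b)\leq\ell(b')+1/10$, so $b$ is not dragged.
\end{proof}

\begin{lemma} \label{lemma: exceptional}
$|D_s|\leq m_s+\sum_{i<s}|D_i|$ for $1\leq s\leq L$.
\end{lemma}

\begin{proof}
Let $j$ be special at $s$, set $B=B_s(j)$, and let $I$ be a $B$-piece with an edge which is not a $K_s$-loop.
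Choose $\tau\leq t_{s-1}$ with $K(\tau)$ as large as possible such that some edge $b$ of $I$ is not a $K(\tau)$-loop.
By Proposition \ref{prop: unpaired} (3), $b\in W(\tau')$ with $K(\tau')\supsetneq K(\tau)$.
So all edges of $I$ are $K(\tau')$-loops.
Let $c$ be the color of $b$, and let $I_c$ be the set of edges of $I$ of this color.
Then $I_c$ lies in one $K(\tau')$-orbit.
Hence $I_c\subset W(\tau')$, and $\ell^*\leq\tau'+2$ on $I_c$.

If some edge of $I_c$ has $\ell\leq\tau'+3$, then $\ell\leq\tau'+4<t_s$ on $I_c$ by \eqref{eq: almost invariance}.
Otherwise every edge of $I_c$ is dragged, and its leader $(i,b')$ has $\ell(b')\leq\tau'+2$, so that $b'\notin I$.
Then $B_i(c)\not\subset B$.
Both blocks contain $c$, so $B_i(c)\supsetneq B$.
By Lemma \ref{lemma: dragged} and (B2), the edge lies in $D_i$ with $i<s$.
In both cases
\[ I_c\subset\{\ell<t_s\}\cup D_0\cup\dots\cup D_{s-1}. \]

In the Cayley graph of $A$, each piece under consideration has equally many edges of each of its colors.
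By (B1), different pieces share no edge.
Summing over the pieces proves the lemma.
\end{proof}

\subsection{The remaining edges}
We say that $b$ has \textbf{stage} $s$ if $t_s\leq\max(0,\ell^*(b))<t_{s+1}$.

\begin{lemma} \label{lemma: remaining}
Let $0\leq s\leq L$.
At most $17|\mathcal F_s|$ edges of stage $s$ satisfy $\ell(b)\leq Z-1$ and $b\notin D_0\cup\dots\cup D_s$.
\end{lemma}

\begin{proof}
Let $b$ be such an edge, and let $j$ be its color.

\textit{Case 1: $b$ is dragged.}
We show that $b\in\mathcal F_s$.
Let $(i,b')$ be a leader.
By Lemma \ref{lemma: dragged} we have $i>s$, so $b'\approx_{s+1}b$.
Since $\ell(b')\leq\ell^*(b)<t_{s+1}$, the definition of $\theta_i$ and \eqref{eq: tie} give
\[ \ell(b')=\ell^*(b)=\ell^*(b'). \]
We have $\ell(b')\geq1$, since otherwise \eqref{eq: K_s} for $K_0=\Gamma$ would show that $b$ is not dragged.
So $\rho(b')\geq\gamma/4$ by \eqref{eq: lower}.

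The edges $b,b'$ lie in the same $p$-class for all $p\leq t_{s+1}+10$.
The numbers $\rho(b)$ and $\rho(b')$ involve only groups $K(\tau)$ and walls $W(\tau)$ with $\tau\leq t_{s+1}+3$.
Hence $\rho(b)=\rho(b')$ by Proposition \ref{prop: unpaired} (2).
Finally $\ell(b)-\ell^*(b)>1/2$, so \eqref{eq: upper} gives $\|x(b)\|\leq3\delta$.
By \eqref{eq: x dominates}, $b\in\mathcal F_s$.

\textit{Case 2: $b$ is not dragged.}
Then $b$ lies in the set $Y=\{\ell\leq t_{s+1}+1\}$.
Let $p=\max(0,\lfloor\ell^*(b)\rfloor)$, and let $C$ be the $p$-class of $b$. We claim that
\begin{equation} \label{eq: sixteen}
|C\cap Y|\leq16\,|C\cap\mathcal F_s|.
\end{equation}

Every edge of $C$ is a $\Delta_s$-translate of an edge $\approx_s$-equivalent to $b$.
So \eqref{eq: tie} and \eqref{eq: K_s} give $|\ell^*-\ell^*(b)|\leq1/10$ on $C$.

The class $C$ consists of at most $16$ different $(p+4)$-classes, and any of them can be mapped onto any other by an element of $K_s$.
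If $j$ is not special at $s$, this holds because $P_j(p)\subset\Delta_sP_j(p+4)$ and $\Delta_s\subset K_s$.
If $j$ is special at $s$ and $b=\{v,ve_j\}$, it holds because $b\notin D_s$ implies $vP_j(t_s)v^{-1}\subset K_s$.

On one of these $(p+4)$-classes, say $C'$, we have $\rho\geq\gamma$.
To see this, take $\tau_p$ from \eqref{eq: heavy wall}.
By \eqref{eq: almost invariance}, $|\ell^*-\tau_p|\leq2$ on $K(\tau_p)C$.
So if $C$ consists of $K(\tau_p)$-loops, then $C\subset W(\tau_p)$ and $\rho\geq\gamma$ on all of $C$.
If not, Proposition \ref{prop: unpaired} (2) gives a $(p+4)$-class $C'\subset C$ containing no $K(\tau_p)$-loop.
It contains no $K(\tau)$-loop for $\tau_p\leq\tau\leq\tau_p+1$ either, so $\rho\geq1$ on $C'$.

By \eqref{eq: K_s}, the elements of $K_s$ found above map the part of $Y$ in each $(p+4)$-class of $C$ injectively into $C'\cap\{\ell\leq t_{s+1}+2\}$.
On this last set $\ell\leq Z-1$ and $\rho\geq\gamma$, so $\|x\|\leq3\delta$ by \eqref{eq: upper}.
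By \eqref{eq: x dominates} the set lies in $\mathcal F_s$.
This proves \eqref{eq: sixteen}.

Any two of the classes $C$ arising in Case 2 are nested or disjoint.
Summing \eqref{eq: sixteen} over the maximal ones, we find that Case 2 accounts for at most $16|\mathcal F_s|$ edges.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{theorem: BU}]
Set $\alpha=\max(8,2/\varepsilon)$ and take $N\geq204\alpha^3$.
Let $A$ be the group of \S\ref{section: classes}.
Statement (1) is Lemma \ref{lemma: blocks}.

For (2), it is enough to show that every equivariant polynomial map $\varphi$ has a point of $\Odd(A,\Sigma_N)$ at which $|\varphi|\leq1/2$ on at least $(1-\varepsilon)|E|$ edges.
Indeed, given a continuous $\varphi$, we can approximate $\nu\varphi$ within $1/2$ by a polynomial map, average the latter over $A$, and let $\nu\to\infty$, using compactness.

So let $\varphi$ be polynomial and let $\xi$ be as above.
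An edge with $\ell<t_{s+1}$ has stage at most $s$.
Lemmas \ref{lemma: generic}, \ref{lemma: exceptional} and \ref{lemma: remaining} therefore give, for $0\leq s\leq L$,
\[ m_{s+1}\leq\frac{51}{N}\sum_{i=0}^sm_{i+4}+\sum_{i=0}^s|D_i|,\qquad \sum_{i=0}^s|D_i|\leq\sum_{i=1}^s2^{s-i}m_i. \]
Let $R=\max_{s\geq1}\alpha^{L+2-s}m_s/|E|$, so that $R\geq1$. Then
\[ \sum_{i=0}^s|D_i|\leq2R\alpha^{s-L-2}|E|,\qquad m_{s+1}\leq\Bigl(\frac{102\alpha^3}{N}+\frac2\alpha\Bigr)R\alpha^{s-L-1}|E|. \]
The factor in parentheses is at most $3/4$.
So the maximum defining $R$ is not attained at an index $\leq L+1$, and hence $R=1$.
In particular
\begin{equation} \label{eq: final bounds}
m_1\leq\alpha^{-L-1}|E|<\frac{|E|}{|J|},\qquad m_{L+1}+\sum_{i=0}^L|D_i|\leq\frac2\alpha|E|\leq\varepsilon|E|.
\end{equation}
Here we used $L\geq|J|$.

If some edge had $\ell<1$, then \eqref{eq: K_s} for $K_0=\Gamma$ would give $\ell<t_1$ on all $|E|/|J|$ edges of its color.
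This contradicts \eqref{eq: final bounds}.
So \eqref{eq: lower} gives $\|x(b)\|\geq\delta$ for every edge, which means that
\[ \bar x\in\Odd(A,\Sigma_N). \]

By Proposition \ref{prop: unpaired} (3), an edge which is not a $K(t_L)$-loop has $\ell^*\leq t_L+2$.
So it is dragged or has $\ell<t_{L+1}$.
By Lemma \ref{lemma: dragged} and \eqref{eq: final bounds}, there are at most $\varepsilon|E|$ such edges.
For every other edge $b$ we have $\|r_by-y\|\leq1/10$, because $y$ is a component of $z_L$.
Since $r_b$ reverses $b$, this gives $|y(b)|\leq1/20$.
Therefore $|\varphi(\bar x)(b)|\leq1/20+\delta\leq1/2$.
\end{proof}

\section{A minimal action without almost fundamental domains: Proof of Theorem \ref{theorem: main}} \label{section: dynamics}

We build $G$ together with finite sets on which $e$ fixes most points, a feature shared with Joseph's examples \cite{Joseph}.
Minimality is obtained by prescribing patterns on a sparse set, as in Lindenstrauss--Weiss \cite{Lindenstrauss--Weiss}.
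Fix $0<\varepsilon<1$, take $N$ from Theorem \ref{theorem: BU} for $\varepsilon/3$, and set $\Sigma=\Sigma_N$.

\subsection{The finite stages}
A \textbf{labeling} of a set on which an involution $e$ acts from the right is a map $x$ to $\Sigma$ with $x(\omega e)=-x(\omega)$.
A group acts on its own labelings by $(hx)(g)=x(h^{-1}g)$.
For a set $J_n$ with a block system of depth $n$, let $\Lambda_n$ be the quotient of the associated group $\Gamma$ by the normal closure of all $\Phi^{c_i}(\Gamma_B)$, where $B$ is an $i$-block and $i\leq n$.
This group is finite, since $J_n$ is itself a block.

We construct the following data for every $n\geq0$.
\begin{itemize}
\item[(a)] A finite group $G_n=\langle e,\sigma_1,\dots,\sigma_n\rangle$ and a transitive right $G_n$-set $\Omega_n$.
The set $J_n\subset\Omega_n$ of fixed points of $e$ carries a block system of depth $n$, and $|J_n|>(1-\varepsilon/3)|\Omega_n|$.
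The formulas
\begin{equation} \label{eq: cover}
(\omega,a)\sigma_i=(\omega\sigma_i,a),\qquad
(\omega,a)e=\begin{cases}(\omega,ae_\omega)&(\omega\in J_n)\\(\omega e,a)&(\omega\notin J_n)\end{cases}
\end{equation}
define a faithful action of $G_n$ on $\Omega_n\times\Lambda_n$.
\item[(b)] A closed invariant set $X_n$ of labelings of $G_n$ with at least two orbits, one of which is free.
\item[(c)] A labeling of $\Omega_n\setminus J_n$ with the following property.
Suppose that a right $G_n$-set $\Omega'$ maps equivariantly to $\Omega_n$ and that $x$ is a labeling of $\Omega'$ extending the pulled back labeling.
Then for every $\omega\in\Omega'$ the \textbf{pattern} $x_\omega:g\mapsto x(\omega g)$ belongs to $X_n$.
\end{itemize}

For $n=0$ let $G_0=\langle e\rangle$, let $\Omega_0$ be a point, and let $X_0$ consist of all labelings of $G_0$.

Suppose that stage $n$ has been constructed.
Choose a finite set $Y_n\subset X_n$ of at least two points, lying in different orbits, such that one of them has trivial stabilizer and $G_nY_n$ is $2^{-n}$-dense in $X_n$.
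For an integer $M_n\geq2$ set
\[ \Omega_{n+1}=(\text{$M_n$ copies of $\Omega_n$})\sqcup(Y_n\times G_n). \]
The copies keep their labels and blocks, the point $(y,g)\in Y_n\times G_n$ gets the label $y(g)$, and $J_{n+1}$ is the only $(n+1)$-block.
We take $M_n$ so large that $|J_{n+1}|>(1-\varepsilon/3)|\Omega_{n+1}|$ and
\begin{equation} \label{eq: sparse}
|Y_n|/M_n\leq2^{-n-1}\varepsilon/3.
\end{equation}
Let $\sigma_{n+1}$ be a cyclic permutation of all of $\Omega_{n+1}$.
Let $G_{n+1}$ be the permutation group of $\Omega_{n+1}\times\Lambda_{n+1}$ generated by $e,\sigma_1,\dots,\sigma_{n+1}$, acting by \eqref{eq: cover}.

The subgroup generated by $e,\sigma_1,\dots,\sigma_n$ is $G_n$.
Indeed, each copy of $J_n$ gives a homomorphism $\Lambda_n\to\Lambda_{n+1}$, so the relations of $G_n$ hold over each copy of $\Omega_n$.
Over $Y_n\times G_n$ the group $G_n$ acts freely.
Since $\Omega_{n+1}$ has $M_n+|Y_n|$ orbits of $G_n$, we have $[G_{n+1}:G_n]\geq M_n+|Y_n|$.

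Let $X_{n+1}$ be the set of labelings $x$ of $G_{n+1}$ satisfying
\[ Y_n\subset\bigl\{(g^{-1}x)|_{G_n}\bigm| g\in G_{n+1}\bigr\}\subset X_n. \]
It is closed and invariant.
Property (c) follows from (c) for $n$ and the transitivity of $G_{n+1}$ on $\Omega_{n+1}$.
A labeling $x$ can be specified by prescribing $(g^{-1}x)|_{G_n}$ for one representative $g$ of each coset $gG_n$.
Prescribe members of $Y_n$, using each at least once.
If a chosen member with trivial stabilizer is used exactly once, then $x$ has trivial stabilizer.
If it is used twice, we get a different orbit.
So (b) holds, and the induction is complete.

\subsection{Proof of Theorem \ref{theorem: main}}
Set $G=\bigcup_nG_n$ and
\[ X=\bigl\{x\in\Sigma^G\bigm|(gx)|_{G_n}\in X_n\text{ for all $g\in G$ and $n\geq0$}\bigr\}. \]
The group $G$ is countable and locally finite, and $X$ is compact, metrizable and invariant.

Every $x_n\in X_n$ extends to a point of $X$, as follows.
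Given $x_m\in X_m$ with $m\geq n$, define $x_{m+1}\in X_{m+1}$ by prescribing the members of $Y_m$ at $|Y_m|$ coset representatives and $x_m$ at all the others, including the identity.
We call the union of the $x_m$ a \textbf{standard extension} of $x_n$.

\begin{proof}[Proof of Theorem \ref{theorem: main}]
For any $x\in X$ and any $n$, all members of $G_nY_n$ occur as restrictions of translates of $x$.
So the action is minimal.
For every $n$ there is a point of $X$ with trivial stabilizer in $G_n$.
A small open neighborhood $U$ of this point has disjoint $G_n$-translates, and $GU=X$ by minimality.
This proves (1).
Statement (2) holds because $(ex)(1)=x(e)=-x(1)$.

For (3), let $U$ be open with $U\cap eU=\emptyset$, and set
\[ u(x)=\mathrm{dist}(x,X\setminus U)-\mathrm{dist}(ex,X\setminus U). \]
Then $u\circ e=-u$, and the zero set of $u$ is $X\setminus(U\cup eU)$.
Let $\eta>0$.
By the Stone--Weierstrass theorem there are $n\geq1$ and a continuous function $u_n$ on $\Sigma^{G_n}$ with $|u(x)-u_n(x|_{G_n})|\leq\eta$ on $X$.
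Replacing $u_n$ by $(u_n-u_n\circ e)/2$, we may assume that $u_n\circ e=-u_n$.

Let $A$ be the group given by Theorem \ref{theorem: BU} for $J_n$.
By statement (1) of that theorem it is a quotient of $\Lambda_n$, so $G_n$ acts on $\Omega_n\times A$ by \eqref{eq: cover}.
Each $x\in\Odd(A,\Sigma)$ defines a labeling of $\Omega_n\times A$: the point $(j,a)$ with $j\in J_n$ gets the label $x(a,j)$, and the other points get the pulled back labels.
All its patterns lie in $X_n$ by (c).
The formula
\[ \varphi(x)(a,j)=u_n\bigl(x_{(j,a)}\bigr) \]
defines an equivariant continuous map $\varphi:\Odd(A,\Sigma)\to\Odd(A,\R)$.

By Theorem \ref{theorem: BU} (2), there is $x$ such that $u_n(x_\omega)=0$ for a proportion at least $(1-\varepsilon/3)^2$ of the points $\omega\in\Omega_n\times A$.
The same holds on some $G_n$-orbit.
So there is $x_n\in X_n$ with $u_n(g^{-1}x_n)=0$ for at least this proportion of $g\in G_n$.
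Let $\tilde x\in X$ be a standard extension of $x_n$.
By \eqref{eq: sparse}, for every $m\geq n$ the $G_m$-invariant measure
\[ \frac1{|G_m|}\sum_{g\in G_m}\delta_{g^{-1}\tilde x} \]
gives the closed set $\{|u|\leq\eta\}$ mass at least $(1-\varepsilon/3)^3\geq1-\varepsilon$.
A weak$^*$ limit point $\mu_\eta$ of these measures lies in $M_G(X)$ and has the same property.
Let $\mu$ be a limit point of $\mu_\eta$ as $\eta\to0$.
Then $\mu\{u=0\}\geq1-\varepsilon$, that is, $\mu(U\cup eU)\leq\varepsilon$.
\end{proof}

\begin{remark} \label{remark: not free}
The action is not free.
Let $G_n$ act on $\Omega_n\times\{\pm1\}$ by \eqref{eq: cover}, with every $e_j$ replaced by $-1$, and label this set as in (c).
Take distinct points $j$ and $j\sigma_1^r$ of $J_1$.
The element $h=e\sigma_1^re\sigma_1^{-r}$ is nontrivial and fixes $(j,1)$.
Since $\Omega_n$ contains copies of $\Omega_1$, every $X_n$ $(n\geq1)$ contains a pattern fixed by $h$.
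A limit point of extensions of these patterns is a fixed point of $h$ in $X$.
\end{remark}

\section{Open problems} \label{section: open problems}

The main remaining question is Problem \ref{problem: URP}.
To make our example free, one would have to add labels witnessing that elements such as $(e_ie_j)^2$ have no fixed point.
Our method breaks a symmetry by a character with values in $\{\pm1\}$, and every such character of $\langle e_i,e_j\rangle$ is trivial on $(e_ie_j)^2$.
So the proof does not extend directly.
The following is an intermediate question.

\begin{problem}
Are there an amenable group $G$, an involution $e\in G$ and $0<\varepsilon<1$ such that, for every finite set $F\subset G\setminus\{1\}$, some minimal action of $G$ satisfies (1)--(3) of Theorem \ref{theorem: main} and no element of $F$ has a fixed point?
\end{problem}

Our group was designed for the construction, and it is not finitely generated.

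\begin{problem}
For which amenable groups does Problem \ref{problem: local} have a positive answer? Is there a finitely generated counterexample?
\end{problem}

\begin{thebibliography}{GLT16}

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste, M.-F.~Roy,
Real algebraic geometry,
Springer, 1998.

\bibitem[DL25]{Dranishnikov--Levin}
A.~Dranishnikov, M.~Levin,
A free $\mathbb{Z}$-action by isometries on a compact metric space which is not embeddable into a cubical shift,
arXiv:2508.14628.

\bibitem[GLT16]{GLT}
Y.~Gutman, E.~Lindenstrauss, M.~Tsukamoto,
Mean dimension of $\mathbb{Z}^k$-actions,
Geom. Funct. Anal. \textbf{26} (2016) 778--817.

\bibitem[Jos23]{Joseph}
M.~Joseph,
Amenable wreath products with non almost finite actions of mean dimension zero,
arXiv:2301.07616.

\bibitem[KS20]{Kerr--Szabo}
D.~Kerr, G.~Szab\'o,
Almost finiteness and the small boundary property,
Comm. Math. Phys. \textbf{374} (2020) 1--31.

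\bibitem[Lin99]{Lindenstrauss}
E.~Lindenstrauss,
Mean dimension, small entropy factors and an embedding theorem,
Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{89} (1999) 227--262.

\bibitem[LW00]{Lindenstrauss--Weiss}
E.~Lindenstrauss, B.~Weiss,
Mean topological dimension,
Israel J. Math. \textbf{115} (2000) 1--24.

\bibitem[Nar24]{Naryshkin}
P.~Naryshkin,
URP, comparison, mean dimension, and sharp shift embeddability,
arXiv:2410.01757.

\bibitem[Niu19]{Niu}
Z.~Niu,
Comparison radius and mean topological dimension: Rokhlin property, comparison of open sets, and subhomogeneous C*-algebras,
arXiv:1906.09172.

\bibitem[TTY22]{TTY}
M.~Tsukamoto, M.~Tsutaya, M.~Yoshinaga,
$G$-index, topological dynamics and the marker property,
Israel J. Math. \textbf{251} (2022) 737--764.

\end{thebibliography}

\end{document}
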